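# Projective convergence of columns for products of nonnegative matrices under a one-sided Birkhoff condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n=A_1\cdots A_n$ be a product of nonnegative $d\times d$ matrices. Olivier and Thomas described the limits of the normalized columns of $P_n$ under three conditions on blocks of consecutive factors, one of which involves a constant $\lambda<1$. We replace these by a single condition on $2\times2$ submatrices. It allows every finite $\lambda$ and does not require the nonzero entries of a column to be comparable. The normalized columns then accumulate on a polygonal line with at most $d$ vertices, and $P_nX/\|P_nX\|$ tends to the first vertex for every positive $X$. Their theorem is a special case. We also bound the length of the trajectory, and the sum of the ratios of the two largest singular values, by constants independent of the sequence. Our condition is necessary and sufficient among hereditary conditions extending theirs. Finally, we characterize in every dimension the sets of zero patterns that force convergence.

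## 1. Introduction

### 1.1. Generalities

Let $A_1,A_2,\dots$ be nonnegative $d\times d$ matrices, $P_{m,n}=A_{m+1}\cdots A_n$ and $P_n=P_{0,n}$. We always assume $P_n\neq0$. The norm $\|\cdot\|$ is the sum of the moduli of the entries, and $\langle v\rangle=v/\|v\|$. The canonical vectors are $U_1,\dots,U_d$ and $U=\sum U_j$. For $0\ne X\ge0$, let $\mathcal I(X)$ be its support and $\Lambda_X=\|X\|/\min_{i\in\mathcal I(X)}X(i)$. A basic question is whether the following property holds.

**(P)** *For every positive $X$, the sequence $\langle P_nX\rangle$ converges, to a limit independent of $X$.*

Birkhoff's theorem [Bi, Se] gives (P) for positive matrices with bounded cross ratios. To treat the sparse matrices attached to Bernoulli convolutions, Olivier and Thomas [OT] introduced three sets:

- $A\in\mathcal H_1$ if the supports of its columns are nested;
- $A\in\mathcal H_2(\Lambda)$ if $A(i,j)\ne0$ implies $\|AU_j\|\le\Lambda A(i,j)$;
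- $A\in\mathcal H_3(\lambda)$ if $A(i,j)\ne0=A(i,j')$ implies $\|AU_{j'}\|\le\lambda A(i,j)$.

Their condition **(C)** asks for $\lambda<1$, $\Lambda<\infty$ and integers $0=t_0<t_1<\cdots$ such that $P_{t_{k-1},n}\in\mathcal H_1\cap\mathcal H_2(\Lambda)\cap\mathcal H_3(\lambda)$ whenever $t_k\le n<t_{k+1}$. Their Theorem A states that the nonzero columns of $P_n$ then fall into groups, each with a common limit direction and each negligible compared with the preceding group. Property (P) follows. The inequality $\lambda<1$ drives the proof, because it keeps all long products in one set $\mathcal H_2(\Lambda')$.

Thomas later gave criteria for (P) alone [T2, T3]. The one in [T3] requires a subsequence along which $P_{s_k}/\|P_{s_k}\|$ converges, the bound
$$\|P_n\|\ge c\,\|P_{s_k}\|\,\|P_{s_k,n}\|\qquad(s_{k+1}\le n<s_{k+2}),\tag{1.1}$$
and an overlap condition on a limit point of the normalized blocks. These hypotheses bear on the whole product, whereas ours bear on separate blocks. We do not claim that our condition contains his, and Example 3 shows that his does not contain ours. Finite sets of $2\times2$ matrices are treated completely in [T1]. Fisher and Talet [FT] study the related problem of classifying the nonnegative eigenvector sequences of reducible matrices.

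Section 2 shows that our condition is stable under products. Section 3 proves Theorem I, and Section 4 gives examples. Theorems II and III are proved in Sections 5 and 6.

### 1.2. Statement of Theorems I, II and III

**Definition 1.1.** For $K\ge1$, a nonnegative matrix belongs to $\mathcal B(K)$ if each of its submatrices $\left(\begin{smallmatrix}a&b\\b'&a'\end{smallmatrix}\right)$, with rows and columns taken in any order, satisfies
$$aa'\le K\,bb'\qquad\text{or}\qquad\max(a,a')\le K\max(b,b').$$
The sequence $(A_n)$ satisfies condition **(B)** if there are $K$ and $0\le t_0<t_1<\cdots$ such that $P_{t_{k-1},n}\in\mathcal B(K)$ whenever $k\ge1$ and $t_k\le n<t_{k+1}$.

Birkhoff's hypothesis is the first alternative alone. Here it is required only of a diagonal that carries a dominant entry. The set $\mathcal H_1\cap\mathcal H_2(\Lambda)\cap\mathcal H_3(\lambda)$ lies in some $\mathcal B(K)$ for *every* finite $\lambda$ (Lemma 2.2). The set $\mathcal B(1)$ contains all $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ with $x\ge1$, so it lies in no $\mathcal H_2(\Lambda)$.

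**Theorem I.** *Assume (B). There are probability vectors $V_1,\dots,V_H$ $(1\le H\le d)$, with $\mathcal I(V_h)\supset\mathcal I(V_{h+1})$ and $V_h\neq V_{h+1}$ for $h<H$, numbers $\varepsilon_n\to0$, and, for large $n$, a partition of $\{j\,;\,P_nU_j\ne0\}$ into nonempty sets $J_1(n),\dots,J_H(n)$, with the following properties. Put $\rho_h(n)=\sum_{j\in J_h(n)}\|P_nU_j\|$ and $V_{H+1}=V_H$.*

*(i) $\sum_{j\in J_h(n)}\|P_nU_j\|\cdot\|\langle P_nU_j\rangle-V_h\|\le\varepsilon_n\rho_h(n)$.*

*(ii) $\rho_{h+1}(n)\le\varepsilon_n\rho_h(n)$ for $h<H$.*

*(iii) If $X\ge0$, $P_nX\ne0$, and $h$ is the least index such that $\mathcal I(X)$ meets $J_h(n)$, then $\langle P_nX\rangle$ is within $\Lambda_X\varepsilon_n$ of the segment $[V_h,V_{h+1}]$.*

*(iv) Suppose also that $t_0=0$ and that $P_{t_l,n}\in\mathcal H_2(\Lambda)$ for a fixed $\Lambda$ and all $l\ge 0$, $n\ge t_{l+1}$. Then the partition can be chosen so that the segment in (iii) may be replaced by $V_h$, the quantity $\rho_h(n)$ in (ii) may be replaced by $\min_{j\in J_h(n)}\|P_nU_j\|$, and each column in $J_h(n)$ has support $\mathcal I(V_h)$.*

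Under (C), the extra hypothesis of (iv) holds with the constant $\Lambda/(1-\lambda)$, by [OT, Lemma 3.1]. The conclusion of (iv) is that of Theorem A, which is therefore recovered. In general the segments cannot be avoided: they appear as soon as $\lambda=1$ (Example 2).

Parts (i) and (ii) say in particular that $P_n/\|P_n\|$ is asymptotic to a rank one matrix with range $\mathbb RV_1$. This gives the following.

**Corollary I.** *Condition (B) implies (P), with limit $V_1$.*

The next result is quantitative. Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

**Theorem II.** *There is $C=C(d,K)$ such that, under (B) and for every positive $X$,*
$$\sum_{k\ge1}\operatorname{diam}\{\langle P_nX\rangle\,;\,t_k\le n\le t_{k+1}\}\le C\Lambda_X,\qquad\sum_{k\ge1}\ \max_{t_k\le n\le t_{k+1}}\frac{\sigma_2(P_n)}{\sigma_1(P_n)}\le C.$$

In particular, if every $A_n$ is in $\mathcal B(K)$, the sequence $\langle P_nX\rangle$ has length at most $C\Lambda_X$. Summability cannot be improved to a faster decay (Example 1).

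Call a set of matrices *hereditary* if it is stable under permuting the rows, permuting the columns, and replacing a row or a column by zero. The sets $\mathcal H_1$, $\mathcal H_2(\Lambda)$, $\mathcal H_3(\lambda)$ and $\mathcal B(K)$ are hereditary. Call a sequence *tame* if its nonzero entries stay in a compact subset of $(0,\infty)$.

**Theorem III.** *(i) Let $\mathcal F$ be a hereditary set of nonnegative $d\times d$ matrices containing $\mathcal H_1\cap\mathcal H_2(2)\cap\mathcal H_3(1/2)$. Every sequence in $\mathcal F$ has property (P) if and only if $\mathcal F\subset\mathcal B(K)$ for some $K$.*

*(ii) Let $\mathcal Z$ be a set of $d\times d$ matrices with entries $0$ and $1$. Every tame sequence with zero patterns in $\mathcal Z$ has property (P) if and only if, for some $N$, all products of $N$ elements of $\mathcal Z$ belong to $\mathcal H_1$.*

Part (i) applies to $\mathcal F=\mathcal H_1\cap\mathcal H_2(2)$, which contains all $\left(\begin{smallmatrix}x&1\\0&1\end{smallmatrix}\right)$ and lies in no $\mathcal B(K)$. So $\mathcal H_3$ cannot simply be dropped, and $\lambda<\infty$ is the exact range for (P).

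These are criteria for classes of sequences. For a finite set of matrices with prescribed entries, no algorithmic criterion for the convergence of $\langle P_nU\rangle$ exists in general dimension (Proposition 6.1). We do not address uniform convergence with respect to the sequence, and we do not optimize $C$.

## 2. Notations and background

### 2.1. Almost totally positive matrices

For nonnegative vectors, write $u\preceq_Kv$ if
$$u(i')v(i)\le K\,u(i)v(i')\qquad\text{for all } i<i'.$$
This relation is preserved by nonnegative linear combinations on either side, and $u\preceq_Ku$. Let $\mathcal T(K)$ be the set of nonnegative matrices $M$, of any size, such that $MU_j\preceq_KMU_{j'}$ for $j<j'$. It is stable under taking submatrices and contains the nonnegative diagonal matrices.

For $K=1$ this is total positivity of order two, and the next lemma is the classical composition rule [Ka]. The useful point is that $K$ does not grow.

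**Lemma 2.1.** *A product of matrices of $\mathcal T(K)$ is in $\mathcal T(K)$.*

**Proof.** Put $\tau=(K-1)/(K+1)$. A nonnegative matrix is in $\mathcal T(K)$ exactly when its $2\times2$ submatrices satisfy $-\tau\operatorname{per}\le\det\le\operatorname{per}$, where $\operatorname{per}$ is the permanent. It suffices to consider $M,N\in\mathcal T(K)$ of sizes $2\times p$ and $p\times2$. The interval $[-\tau,1]$ is stable under multiplication. Summing over the two-element subsets $S$ of $\{1,\dots,p\}$, we get
$$\det MN=\sum_S\det M_S\det N_S\ge-\tau\sum_S\operatorname{per}M_S\operatorname{per}N_S\ge-\tau\operatorname{per}MN .$$
The last step holds because the expansion of $\operatorname{per}MN$ consists of the preceding sum and further nonnegative terms. ∎

### 2.2. Some properties of $\mathcal B(K)$

**Lemma 2.2.** *$\mathcal H_1\cap\mathcal H_2(\Lambda)\cap\mathcal H_3(\lambda)\subset\mathcal B(\Lambda\max(\Lambda,\lambda))$.*

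**Proof.** In Definition 1.1 we may assume $aa'>0$. If $bb'>0$, then $a\le\Lambda b'$ and $a'\le\Lambda b$. Otherwise $\mathcal H_1$ shows that only one of $b,b'$ vanishes, say $b'$. Then $a'\le\Lambda b$ and $a\le\lambda a'\le\lambda\Lambda b$. ∎

The rows of $A$ are *$L$-decreasing* if $A(i',j)\le LA(i,j)$ for $i<i'$. Its columns are *$L$-increasing* if $A(i,j)\le LA(i,j')$ for $j<j'$. The first property survives multiplication on the right by a nonnegative matrix, and the second survives multiplication on the left. We call $A$ *$L$-sorted* if it has both properties and belongs to $\mathcal T(L)$.

**Lemma 2.3.** *(i) The rows of a $d\times d$ matrix $A\in\mathcal B(K)$ can be listed in a $K^{d-1}$-decreasing order, and its columns in a $K^{d-1}$-increasing order.*

*(ii) With any such orders, $A$ is $K^d$-sorted.*

*(iii) Every $L$-sorted matrix is in $\mathcal B(L)$.*

**Proof.** (i) Two columns $u,v$ satisfy $u\le Kv$ or $v\le Ku$. Indeed, $u(i)>Kv(i)$ and $v(i')>Ku(i')$ would violate both alternatives of Definition 1.1. Every tournament has a Hamiltonian path, so the columns can be listed with each at most $K$ times the next. The rows are treated in the same way.

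(ii) Take a submatrix $\left(\begin{smallmatrix}a&b\\b'&a'\end{smallmatrix}\right)$ respecting the orders. Then $b'\le K^{d-1}\min(a,a')$. Definition 1.1, with the columns exchanged, gives $bb'\le Kaa'$ or $b\le K\max(a,a')$. In both cases $bb'\le K^daa'$.

(iii) Such a submatrix satisfies both $\max(a,a')\le Lb$ and $bb'\le Laa'$. ∎

In a product, the order of the columns of one factor need not agree with the order of the rows of the next. The following lemma absorbs this mismatch.

**Lemma 2.4.** *Let $L\ge1$ and $\epsilon=1/(4dL)$. Let $T$ be the upper triangular matrix with $1$ on the diagonal and $\epsilon$ above it.*

*(i) If $w\ge0$ and $w(i')\le2Lw(i)$ for $i<i'$, then $w/2\le T^{-1}w\le w$. If $A$ is $L$-sorted, then $\tilde A=T^{-1}AT^{-1}$ satisfies $A/4\le\tilde A\le A$.*

*(ii) The matrices $T$ and $T\Pi T$, for any permutation matrix $\Pi$, belong to $\mathcal T(d^2\epsilon^{-4})$.*

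**Proof.** (i) The vector $x=T^{-1}w$ satisfies $x(i)=w(i)-\epsilon\sum_{i'>i}x(i')$. The first claim follows by descending induction on $i$. The same argument on rows gives $A/2\le AT^{-1}\le A$. Now apply the first claim to each column of $AT^{-1}$.

(ii) The nonzero entries lie in $[\epsilon^2,d]$. The $(i,j)$ entry of $T\Pi T$ is positive exactly when $\Pi$ has a nonzero entry at some $(i',j')$ with $i'\ge i$ and $j'\le j$. So if the lower left entry of a $2\times2$ submatrix is positive, all four entries are. The same is true of $T$. ∎

**Proposition 2.5.** *There is $K'=K'(d,K)\ge K$ such that every product of $d\times d$ matrices of $\mathcal B(K)$ is in $\mathcal B(K')$.*

**Proof.** Use Lemma 2.4 with $L=K^d$, and put $K'=d^2\epsilon^{-4}\ge16L$. Each factor can be written $B_k=\Pi_kT\tilde B_kT\Pi_k'$, where $\Pi_k,\Pi'_k$ are permutation matrices, $T\tilde B_kT$ is $L$-sorted and $\tilde B_k\in\mathcal T(16L)$. Up to permutations of its rows and columns, $B_1\cdots B_p$ equals
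$$T\tilde B_1\,(T\Pi_1'\Pi_2T)\,\tilde B_2\cdots(T\Pi'_{p-1}\Pi_pT)\,\tilde B_pT .$$
This matrix is in $\mathcal T(K')$ by Lemma 2.1. It inherits $L$-decreasing rows from $T\tilde B_1T$ and $L$-increasing columns from $T\tilde B_pT$. Lemma 2.3(iii) concludes. ∎

Assume (B). By Proposition 2.5, $P_{t_l,n}\in\mathcal B(K')$ for all $n\ge t_{l+1}$. Attach to $t_l$ an order of the rows of $P_{t_l,t_{l+1}}$ given by Lemma 2.3(i). Attach to each $n\in[t_k,t_{k+1})$ such an order of the columns of $P_{t_{k-1},n}$. With $L=K'^{\,d}$, Lemma 2.3(ii) gives
$$P_{t_l,n}\text{ is $L$-sorted in the orders attached to $t_l$ and $n$, for all }n\ge t_{l+1}.\tag{2.1}$$

## 3. Proof of Theorem I

### 3.1. A preparatory lemma

Put $\pi_n(j)=\|P_nU_j\|$ and
$$S_{m,n}(i,j)=\pi_m(i)P_{m,n}(i,j)/\pi_n(j),$$
with the value $0$ if $\pi_n(j)=0$. The columns with $\pi_n(j)>0$ are probability vectors, and for them $S_{0,n}U_j=\langle P_nU_j\rangle$. Moreover $S_{m,n}S_{n,p}=S_{m,p}$. Let $\Gamma_{m,n}$ be the convex hull of the nonzero columns of $S_{m,n}$. It decreases with $n$.

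The next lemma does not use (B). It is a form of the decomposition of inhomogeneous Markov chains due to Kolmogorov and Blackwell [Ko, Bl]. Extreme points of a limiting convex hull are also used in [T2, T3].

**Lemma 3.1.** *Let $\mathcal M\subset\mathbb N$ be infinite. There are probability vectors $e_1,\dots,e_H$ with disjoint supports, a matrix $F$, and integers $m(n)\in\mathcal M$ tending to infinity as slowly as we wish, such that $S_{0,m(n)}\to F$ and $\Gamma_{m(n),n}\to\operatorname{conv}(e_1,\dots,e_H)$ in the Hausdorff distance. The vectors $Fe_h$ are probability vectors.*

**Proof.** By a diagonal argument, choose an infinite $\mathcal M_1\subset\mathcal M$ along which $J=\{j\,;\,\pi_n(j)>0\}$ is constant and $S_{m,n}$ tends to a limit $S_m$ for each $m$. Choose an infinite $\mathcal M_2\subset\mathcal M_1$ along which $S_m\to E$. Successive limits in $S_{m,p}=S_{m,n}S_{n,p}$ give $S_m=S_{m,n}S_n$, then $S_m=S_mE$, then $E=E^2$.

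The matrix $E$ vanishes outside $J\times J$ and is column stochastic on $J\times J$. Since $E=E^2$, the convex hull $\Sigma$ of its nonzero columns is the set of its fixed probability vectors. As for any finite Markov chain, this is a simplex whose vertices $e_h$ have disjoint supports.

For fixed $m$, the decreasing sets $\Gamma_{m,n}$ converge along $\mathcal M_1$, hence along all integers, to the convex hull of the nonzero columns of $S_m$. These hulls tend to $\Sigma$ along $\mathcal M_2$. Take $F=S_0$ and let $m(n)\in\mathcal M_2$ grow slowly enough. The last assertion holds because the $e_h$ are supported in $J$. ∎

### 3.2. Proof of Theorem I

Apply Lemma 3.1 to an infinite set of integers $t_l$ that all carry the same row order, with $m(n)$ so slow that (2.1) applies to $P_{m(n),n}$. We list rows in this common order and columns in the order attached to $n$.

Put $V_h=Fe_h$, $D_h=\mathcal I(e_h)$, $g_j=S_{m(n),n}U_j$ and $g(D)=\sum_{i\in D}g(i)$. All terms $o(1)$ below are uniform in $j$ and $X$. By (2.1),
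$$g_j\preceq_Lg_{j'}\quad\text{and}\quad\pi_n(j)g_j\le L\pi_n(j')g_{j'}\qquad(j\le j').\tag{3.1}$$
In particular $\pi_n(j)\le L\pi_n(j')$, so the zero columns come first. If $P_nX\ne0$, set
$$g_X=\sum_jX(j)\pi_n(j)g_j/\|P_nX\|\in\Gamma_{m(n),n}.$$
Then $\langle P_nX\rangle=S_{0,m(n)}g_X$, and Lemma 3.1 gives
$$g_X=\sum_hg_X(D_h)e_h+o(1),\qquad\langle P_nX\rangle=\sum_hg_X(D_h)V_h+o(1).\tag{3.2}$$

*The partition.* Some point of $\Gamma_{m(n),n}$ gives mass $1-o(1)$ to $D_h$, hence so does some column. Thus there are indices $j_h=j_h(n)$ with $g_{j_h}=e_h+o(1)$.

If $j_{h'}<j_h$ for infinitely many $n$, then $e_{h'}\preceq_Le_h$. Since the supports are disjoint, every element of $D_{h'}$ then precedes every element of $D_h$. We can therefore number the vertices so that $D_1>\dots>D_H$ and, for large $n$, $j_1>\dots>j_H$.

Let $j\le j_h$, $i\in D_h$ and $i'\in D_{h'}$ with $h'<h$. By (3.1),
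$$g_j(i')g_{j_h}(i)\le Lg_{j_h}(i')=o(1),$$
while $g_{j_h}(i)\to e_h(i)>0$. This and the symmetric argument show that
$$g_j(D_{h'})=o(1)\quad\text{if } j\le j_h,\ h'<h,\quad\text{or if } j\ge j_h,\ h'>h.\tag{3.3}$$
In particular we may take $j_1$ to be the last column. Let $J_h(n)=\{j\,;\,j_{h+1}<j\le j_h\}$ for $h<H$, and let $J_H(n)$ consist of the nonzero columns $j\le j_H$.

*Parts (i) and (ii).* For $j\le j_h$ and $h'\ne h$, (3.1) gives
$$\pi_n(j)g_j(D_{h'})\le L\pi_n(j_h)g_{j_h}(D_{h'})=o(\pi_n(j_h)).\tag{3.4}$$
With (3.2) this proves (i). Taking $j=j_{h+1}$ and $h'=h+1$ gives $\pi_n(j_{h+1})=o(\pi_n(j_h))$. Since $\rho_{h+1}(n)\le dL\pi_n(j_{h+1})$, part (ii) follows.

*Part (iii).* Let $j$ be the last element of $\mathcal I(X)$, so that $j\in J_h(n)$. From (3.1) and $\|P_nX\|\ge X(j)\pi_n(j)$ we get
$$g_X\le L\Lambda_Xg_j.\tag{3.5}$$
By (3.3), $g_X(D_{h'})\le\Lambda_X\,o(1)$ for $h'\notin\{h,h+1\}$. Now use (3.2).

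*Part (iv).* Let $j\in J_h(n)$ with $h<H$, and take $i\in D_h$, $i'\in D_{h+1}$. If $g_j(i)g_j(i')>0$, then (3.1) shows that the four entries of $P_{m(n),n}$ in rows $i,i'$ and columns $j,j_h$ are positive. By $\mathcal H_2(\Lambda)$ their cross ratio is at most $\Lambda^2$, so
$$g_j(i')g_{j_h}(i)\le\Lambda^2g_j(i)g_{j_h}(i')=o(1).$$
In all cases, therefore, $g_j(i)g_j(i')=o(1)$. By (3.2) and (3.3), every nonzero $g_j$ is within $o(1)$ of a vertex.

Choose $j_h$ again, as the last column within $1/2$ of $e_h$. Then $g_j=e_h+o(1)$ for all $j\in J_h(n)$. Hence (3.5) gives (iii) with $V_h$, and (3.4) holds with any element of $J_h(n)$ in place of $j_h$, which gives the stronger form of (ii). Finally, the nonzero entries of $\langle P_nU_j\rangle$ are at least $1/\Lambda$. So for large $n$ its support is that of its limit.

*Nested supports.* Let $m=t_0$ and $M=P_{m,n}$, with rows now in the order attached to $t_0$. Let $i_0$ be the first row with $\pi_m(i_0)>0$. By (2.1), for nonzero columns $j<j'$ of $P_n$ and $i\ge i_0$,
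$$\pi_m(i_0)M(i_0,j)\le\pi_n(j)\le L\|P_m\|M(i_0,j),\qquad\frac{M(i,j)}{M(i_0,j)}\le L\frac{M(i,j')}{M(i_0,j')}.$$
The first pair of inequalities also holds for $j'$. Hence $\langle P_nU_j\rangle\le c\langle P_nU_{j'}\rangle$ with $c=L^2\|P_m\|/\pi_m(i_0)$. In the limit, $V_{h+1}\le cV_h$.

It remains to merge consecutive sets $J_h(n)$ having the same $V_h$. This preserves all the assertions. ∎

## 4. Basic examples

### 4.1. Example 1: arbitrary summable rates

Let $1=r_0\ge r_1\ge\cdots>0$ be summable, and put $s_n=r_0+\dots+r_{n-1}$. Then
$$A_n=\begin{pmatrix}r_n/r_{n-1}&1\\0&1\end{pmatrix}\in\mathcal B(1),\qquad P_n=\begin{pmatrix}r_n&s_n\\0&1\end{pmatrix}.$$
Both $\sigma_2(P_n)/\sigma_1(P_n)$ and $\|\langle P_nU\rangle-\langle P_{n-1}U\rangle\|$ are of order $r_n$. So every nonincreasing summable rate occurs in Theorem II.

### 4.2. Example 2: a segment of limit points for $\lambda=1$

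The matrices
$$M=\begin{pmatrix}1&1&2\\0&1&2\\0&0&2\end{pmatrix},\qquad G=\begin{pmatrix}1&2&2\\1&2&2\\0&2&2\end{pmatrix}$$
belong to $\mathcal H_1\cap\mathcal H_2(3)\cap\mathcal H_3(1)$. Consider the product $GM^{N_1}GM^{N_2}G\cdots$.

After the $l$-th factor $G$, the columns have the form $(u_l,w_l,w_l)$. After $i$ further factors $M$, the second column is $w_l+iu_l$. An induction gives
$$u_{l+1}=w_l+(N_l+1)u_l,\qquad2^{-N_l-1}w_{l+1}=w_l+\sum_{i=1}^{N_l+1}2^{1-i}(w_l+iu_l).$$
As $N_l\to\infty$ we have $\langle u_{l+1}\rangle\to\langle u_l\rangle$, $\langle w_{l+1}\rangle\to\langle3w_l+4u_l\rangle$ and $\|u_{l+1}\|/\|w_{l+1}\|\to0$.

If the $N_l$ grow fast enough, $\langle u_l\rangle$ converges to a point near $\langle(1,1,0)\rangle$ and $\langle w_l\rangle$ to a point near $\langle(10,10,6)\rangle$. The normalized second column crosses the segment between these two points infinitely often, with steps at most $2\|u_l\|/\|w_l\|\to0$. Every point of the segment is thus a limit point. So Theorem A of [OT] fails for $\lambda=1$, and the segments in Theorem I(iii) are needed.

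### 4.3. Example 3: comparison with earlier criteria

Let $a_n=1/4$ if $n$ is a power of $2$, and $a_n=1$ otherwise. Let $b_n\in\{1/3,2/3\}$ take each value on arbitrarily long intervals. Put $\beta_n=(b_n,1-b_n)$, $r_n=a_1\cdots a_n\asymp n^{-2}$, and define $s_n$ as in Example 1. Then
$$A_n=\begin{pmatrix}a_n&\beta_n\\0&\beta_n\\0&\beta_n\end{pmatrix},\qquad P_n=\begin{pmatrix}r_n&s_n\beta_n\\0&\beta_n\\0&\beta_n\end{pmatrix}.$$
These $3\times3$ matrices take four values, all in one set $\mathcal B(K)$. We have $\|P_n\|\asymp1$. The first row of $P_{m,n}$ ends with $\beta_n(r_m+\dots+r_{n-1})/r_m$, which has norm at least $c\min(m,n-m)$.

So the long products lie in no fixed $\mathcal H_2(\Lambda)$, and (C) fails. Also, (1.1) forces the subsequence to have bounded gaps, and then $P_n/\|P_n\|$ cannot converge along it, because of $b_n$. Hence the criterion of [T3] fails for every subsequence.

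## 5. Rank one property and length: proof of Theorem II

### 5.1. Products in $\mathcal T(K)$

For $K=1$, the last column of a product moves monotonically in the likelihood ratio order. For matrices with bounded cross ratios, it converges geometrically. The following proposition covers both situations.

**Proposition 5.1.** *Let $M_1,\dots,M_N\in\mathcal T(K)$ be $d\times d$ matrices, and let $R$ be any nonnegative matrix with $d$ columns. If the vectors $y_n=\langle RM_1\cdots M_nU_d\rangle$, $1\le n\le N$, are defined, then*
$$\sum_{n=1}^{N-1}\|y_{n+1}-y_n\|\le(12K^2)^{d-1}.$$

**Proof.** The matrix $G=(\eta^{(i-j)^2})_{i,j}$ lies in $\mathcal T(1)$ for $0<\eta<1$ and tends to the identity as $\eta\to0$. Replacing $M_n$ by $GM_nG$ and perturbing $R$, we may assume that all matrices are positive.

Let $c_d$ be the supremum of the lengths of the finite sequences $y_n=S_1\cdots S_nU_d$, $n\ge0$, where the $S_n\in\mathcal T(K)$ are positive and column stochastic. Rescaling by diagonal matrices, as in §3.1, makes $R$ and the $M_n$ column stochastic, and a stochastic matrix does not increase $\|\cdot\|$. So $c_d$ also bounds the length of $(\langle RM_1\cdots M_nU_d\rangle)_{n\ge0}$, for positive $M_n\in\mathcal T(K)$ and any $R\ge0$ without zero column. Clearly $c_1=0$. We shall prove that
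$$c_d\le12K^2c_{d-1}+8K^2,\tag{5.1}$$
which gives $c_d+1\le(12K^2)^{d-1}$.

Write $S_{m,n}=S_{m+1}\cdots S_n$. Let $S_n'$ be $S_n$ with its first row and column deleted, and put $S'_{m,n}=S'_{m+1}\cdots S'_n$. We regard vectors indexed by $\{2,\dots,d\}$ as vectors of $\mathbb R^d$. Set
$$\alpha_{m,n}=\|S'_{m,n}U_d\|,\qquad\gamma_{t,n}=(S_{t+1}S'_{t+1,n}U_d)(1).$$
Descending induction on $m$ gives
$$S_{m,n}U_d=S'_{m,n}U_d+\sum_{t=m}^{n-1}\gamma_{t,n}S_{m,t}U_1,\qquad\alpha_{m,n}+\sum_{t=m}^{n-1}\gamma_{t,n}=1.\tag{5.2}$$
In terms of the backward Markov chain started at state $d$ at time $n$, this is the decomposition according to the first visit to state $1$.

*(a) If $\alpha_{m,n}<1/2$, then $S_{m,n}$ contracts vectors of sum zero by the factor $1-1/(2K)$.*

Let $y=S_{m,n}U_d$ and $b=\sum_t\gamma_{t,n}S_{m,t}U_1$. Then $b\le y$ and $\|b\|>1/2$. A column $u$ of $S_{m,n}$ is a nonnegative combination of the columns of each $S_{m,t}\in\mathcal T(K)$, so $b\preceq_Ku\preceq_Ky$. Therefore
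$$b(i)u(l)\le Ku(i)b(l)\quad(l\le i),\qquad y(i)u(l)\le Ku(i)y(l)\quad(l>i).$$
In both cases $b(i)u(l)\le Ku(i)y(l)$. Summing over $l$ gives $u\ge b/K$. All columns thus share a minorant of mass greater than $1/(2K)$, and Doeblin's argument proves (a).

*(b) If $\alpha_{m,p}\ge1/2$, the sequence $(S_{m,n}U_d)_{m\le n\le p}$ has length at most $6Kc_{d-1}+2K$.*

We may take $m=0$. Put $q_{t,n}=\gamma_{t,n}/\alpha_{0,n}$ for $n>t$, and $q_{t,n}=0$ otherwise. By (5.2), $y_n=\langle z_n\rangle$, where
$$z_n=\langle S'_{0,n}U_d\rangle+\sum_tq_{t,n}S_{0,t}U_1,\qquad\|z_n\|\ge1.$$
The first term describes a sequence of length at most $c_{d-1}$.

Fix $t<p$. Let $R_t$ be the $2\times(d-1)$ matrix whose first row is $(S_{t+1}(1,j))_{j\ge2}$ and whose second row lists the column sums of $S'_{0,t+1}$. For $n>t$, the number $q_{t,n}$ is the ratio of the first entry of $R_tS'_{t+1,n}U_d$ to the second.

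The second row of $R_t$ is a nonnegative combination of the rows of $S'_{t+1}$. Hence $R_t$ and $R_tS'_{t+1,n}$ are in $\mathcal T(K)$. In every column of $R_tS'_{t+1,n}$, the ratio of the two entries is therefore at least $q_{t,n}/K$. Multiplying by $S'_{n,p}U_d$ gives
$$q_{t,n}\le q^*:=Kq_{t,p}\qquad(n\le p).$$

Divide the first row of $R_t$ by $q^*$ and apply the bound $c_{d-1}$. With $x_n=q_{t,n}/q^*\in[0,1]$, it says that $x_n/(1+x_n)$ has variation at most $c_{d-1}/2$ for $t<n\le p$. So $x_n$ has variation at most $2c_{d-1}$ there. Including the initial jump from $0$,
$$\sum_{n<p}|q_{t,n+1}-q_{t,n}|\le(2c_{d-1}+1)Kq_{t,p}.$$
By (5.2), $\sum_tq_{t,p}=(1-\alpha_{0,p})/\alpha_{0,p}\le1$. Hence $(z_n)$ has length at most $c_{d-1}+K(2c_{d-1}+1)$. Since $\|y_{n+1}-y_n\|\le2\|z_{n+1}-z_n\|$, claim (b) follows.

Now put $m_0=0$, and let $m_{k+1}$ be the first $n>m_k$ with $\alpha_{m_k,n}<1/2$. The last interval may be incomplete. On $[m_k,m_{k+1}]$ we have $y_n=S_{0,m_k}S_{m_k,n}U_d$. Apply (a) to the $k$ preceding intervals, apply (b) up to time $m_{k+1}-1$, and bound the final step by $2$. The length on this interval is at most
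$$\Big(1-\frac1{2K}\Big)^k(6Kc_{d-1}+2K+2).$$
Summing over $k$ proves (5.1). ∎

### 5.2. Proof of Theorem II

We first record three inequalities that need no hypothesis. Put
$$\delta_n=\|P_n\|^{-1}\sum_j\big\|P_nU_j-\pi_n(j)\langle P_nU\rangle\big\|.$$
For positive $X$,
$$\langle P_nX\rangle-\langle P_nU\rangle=\|P_nX\|^{-1}\sum_jX(j)\big(P_nU_j-\pi_n(j)\langle P_nU\rangle\big).$$
For $X=U+U_j$, the sum reduces to $P_nU_j-\pi_n(j)\langle P_nU\rangle$. Also, $P_n$ is within $\delta_n\|P_n\|$ of a rank one matrix, and $\sigma_1(P_n)\ge\|P_n\|/d$. Thus
$$\begin{gathered}\|\langle P_nX\rangle-\langle P_nU\rangle\|\le\Lambda_X\delta_n,\qquad\sigma_2(P_n)/\sigma_1(P_n)\le d\delta_n,\\\delta_n\le2d\max_j\|\langle P_n(U+U_j)\rangle-\langle P_nU\rangle\|.\end{gathered}\tag{5.3}$$

Let $Y_k$ be the set of the $\langle P_nX\rangle$ with $t_k\le n\le t_{k+1}$ and $X\in\{U,U+U_1,\dots,U+U_d\}$. By (5.3), it suffices to bound $\sum_k\operatorname{diam}Y_k$ in terms of $d$ and $K$.

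Fix $k_0\in\{1,2\}$. For $k=k_0,k_0+2,\dots$, choose $y_k=\langle P_{n_k}X_k\rangle\in Y_k$. Use (2.1) to write
$$P_{t_{k-1},t_{k+1}}=\Pi_kB_k\Pi_k',\qquad P_{t_{k-1},n_k}=\Pi_kQ_k\Pi_k'',$$
with permutation matrices $\Pi_k,\Pi_k',\Pi''_k$ and $L$-sorted matrices $B_k,Q_k$. Put $w_k=Q_k\Pi_k''X_k$.

The entries of $w_k$ are $L$-decreasing. If $q$ is the last column of $Q_k$, then $q\le w_k\le2dLq$. Each column $u$ of $B_k$ is a nonnegative combination of columns of $Q_k$. Hence $u\preceq_Lq$, and so $u\preceq_{2dL^2}w_k$.

Take $T$ from Lemma 2.4, and put
$$\tilde w_k=T^{-1}w_k,\qquad M_k=(T^{-1}B_kT^{-1})(T\Pi_k'\Pi_{k+2}T),\qquad R=P_{t_{k_0-1}}\Pi_{k_0}T.$$
By Lemmas 2.1 and 2.4, there is $L'=L'(d,K)$ such that $M_k\in\mathcal T(L')$ and every column $u$ of $M_k$ satisfies $u\preceq_{L'}\tilde w_k$. So the $(d+1)\times(d+1)$ matrices
$$\bar M_k=\begin{pmatrix}M_k&\tilde w_k\\0&0\end{pmatrix}$$
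belong to $\mathcal T(L')$. The last column of $(R\ \ 0)\bar M_{k_0}\bar M_{k_0+2}\cdots\bar M_k$ is
$$RM_{k_0}\cdots M_{k-2}\tilde w_k=P_{n_k}X_k.$$
Proposition 5.1 gives $\sum\|y_{k+2}-y_k\|\le C_1:=(12L'^2)^d$, for every choice of the $y_k$.

Finally, choose $y_k,y_k'\in Y_k$ realizing the diameter, and fix a residue $r$ modulo $4$. Apply the last bound to the choice $(y_k)$, and then to the choice obtained by substituting $y'_k$ for $k\equiv r$. This gives
$$\sum_{k\equiv r}\|y_k-y_k'\|\le\sum_{k\equiv r}\big(\|y_k-y_{k+2}\|+\|y_k'-y_{k+2}\|\big)\le2C_1.$$
Hence $\sum_k\operatorname{diam}Y_k\le8C_1$. ∎

## 6. Necessity of the hypotheses: proof of Theorem III

### 6.1. Hereditary classes

Sufficiency is Corollary I. Suppose that $\mathcal F$ lies in no $\mathcal B(K)$. We identify $2\times2$ matrices with their extensions by zeros, and we ignore positive scalar factors. By heredity, $\mathcal F$ contains matrices
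$$M_k=\begin{pmatrix}1&b_k\\b_k'&a_k\end{pmatrix},\qquad0<a_k\le1,\qquad b_k,\ b_k',\ b_kb_k'/a_k\to0.$$
We may assume $a_k\to a$.

*Case $a>0$.* Let $\check M_k$ be $M_k$ with its rows exchanged and its columns exchanged. Then $M_k\check M_k/a_k$ tends to the identity. Along a sparse enough subsequence, the product of these matrices converges to an invertible $2\times2$ matrix. The limit of $\langle P_{2n}X\rangle$ then depends on $X$, so (P) fails.

*Case $a=0$.* We use an alternation similar to the divergent examples of [T2, T3]. The numbers $\mu_k=\max(a_k,b_k')$ satisfy $\mu_k\to0$ and $\mu_kb_k/a_k\to0$. So we can choose $\alpha_k\to0$ with $\mu_k/\alpha_k\to0$ and $\alpha_kb_k/a_k\to0$. For large $k$, the matrix $\left(\begin{smallmatrix}\alpha_k&1\\0&1\end{smallmatrix}\right)$ is in $\mathcal H_1\cap\mathcal H_2(2)\cap\mathcal H_3(1/2)\subset\mathcal F$.

Suppose the current product has nonzero columns $(u,v)$. Multiply it by this matrix, and then by $M_k$ with its columns exchanged. The new columns are
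$$u'=\alpha_kb_ku+a_k(u+v),\qquad v'=\alpha_ku+b_k'(u+v).$$
As $k\to\infty$, we have $\langle u'\rangle\to\langle u+v\rangle$, $\langle v'\rangle\to\langle u\rangle$ and $\|u'\|/\|v'\|\to0$.

Start from $(u_0,v_0)=(U_1,U_2)$. At step $l$, take $k$ so large that these three errors are below $\eta2^{-l}$. Then $\|\langle v_{l+2}\rangle-\langle v_l\rangle\|=O(\eta2^{-l})$ for $l\ge1$. So $\langle P_{2l}U\rangle=\langle u_l+v_l\rangle$ stays within $O(\eta)$ of $U_1$ for odd $l$, and within $O(\eta)$ of $(U_1+U_2)/2$ for even $l$. For small $\eta$ it diverges. This proves (i). ∎

### 6.2. Zero patterns

We use the fact that $A\in\mathcal H_1$ implies $BAC\in\mathcal H_1$ for all nonnegative $B,C$ [OT, Lemma 2.10(f)].

Suppose that all products of $N$ patterns are in $\mathcal H_1$, and take $t_k=kN$. The blocks of a tame sequence are then in $\mathcal H_1$, with nonzero entries in a fixed interval $[x,Kx]$. In Definition 1.1, $aa'>0$ forces $\max(b,b')>0$, so the second alternative holds. Thus (B) holds, and so does (P).

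Conversely, suppose that arbitrarily long words over $\mathcal Z$ have a product outside $\mathcal H_1$. All their factors have the same property. In such a word, colour each pair of positions by the zero pattern of the factor between them. Ramsey's theorem gives a monochromatic triangle. So there is a word $W$ whose pattern $E\notin\mathcal H_1$ is idempotent for the Boolean product.

Choose indices with $E(i,j)=E(i',j')=1$ and $E(i,j')=E(i',j)=0$. The relation $E$ is transitive and equals its $(d+1)$-th power. Hence there is $s$ with $E(i,s)=E(s,s)=E(s,j)=1$, and there is a similar $s'$ for $(i',j')$. By transitivity, $E(s,s')=E(s',s)=0$.

Along the letters of $W$, choose a path from $s$ to $s$ and a path from $s'$ to $s'$. They never meet. Give weight $x\ge1$ to the entries on the first path, weight $x'\ge1$ to those on the second, and weight $1$ to all other nonzero entries. Let $M$ be the resulting product.

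In the Frobenius normal form of $M$, the diagonal block of $s$ is positive, depends only on $x$, and has a spectral radius that is continuous and unbounded in $x$. The same holds for $s'$ and $x'$. The other diagonal blocks depend on neither. Choose $x,x'$ so that these two radii have a common value $\rho$, larger than all the others.

No path meets both classes, so $\|M^n\|=O(\rho^n)$. The submatrix of $M^n$ on $\{s,s'\}$ is diagonal, with entries at least $c\rho^n$. Hence $\sigma_2(M^n)/\sigma_1(M^n)$ does not tend to $0$. By (5.3), the corresponding periodic sequence, which is tame, fails (P). This proves (ii). ∎

The proof shows that the condition in (ii) is a finite test: it holds exactly when every idempotent of the Boolean semigroup generated by $\mathcal Z$ is in $\mathcal H_1$.

### 6.3. Prescribed entries

When the entries are prescribed, the question answered in [T1] for $d=2$ has no such test in general dimension.

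**Proposition 6.1.** *Given a finite set of nonnegative rational matrices with no zero product, it is undecidable whether $\langle P_nU\rangle$ converges for every sequence in this set.*

**Proof.** We use the following theorem on probabilistic automata [Pa, BC, Ro]. Given rational row stochastic matrices $S_a$, a rational probability row vector $p$, a column vector $f$ with entries $0$ and $1$, and a rational $\theta\in(0,1)$, it is undecidable whether $pS_wf>\theta$ for some word $w$. Here $S_w$ is the product along $w$.

Consider the block diagonal matrices $\operatorname{diag}(S_a,1)$, $B=\operatorname{diag}(fp,\theta)$ and $D=\operatorname{diag}(I/2,1)$. No product of them vanishes. If $B$ never occurs in a sequence, convergence is clear.

Otherwise, suppose that the first $n$ factors contain $l$ copies of $D$ and that the others read $w_0Bw_1B\cdots Bw_k$, with $k\ge1$. Then $P_nU$ is proportional to
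$$\begin{pmatrix}r_n\theta^{-1}S_{w_0}f\\1\end{pmatrix},\qquad r_n=2^{-l}\prod_{i=1}^{k-1}\frac{pS_{w_i}f}{\theta}.$$
If $pS_wf\le\theta$ for all $w$, then $r_n$ is nonincreasing and $\langle P_nU\rangle$ converges. If $pS_wf>\theta$ for some $w$, take $w_0=w$ and alternate long runs of $wB$ with long runs of $D$. Then $r_n$ becomes arbitrarily large and arbitrarily small infinitely often, and $\langle P_nU\rangle$ diverges. ∎

## References

[Bi] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957).

[Bl] D. Blackwell, *Finite non-homogeneous chains*, Ann. of Math. 46 (1945).

[BC] V. Blondel, V. Canterini, *Undecidable problems for probabilistic automata of fixed dimension*, Theory Comput. Syst. 36 (2003), 231–245.

[FT] A. M. Fisher, M. Talet, *Finite and infinite invariant measures for adic transformations*, arXiv:2510.13071.

[Ka] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

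[Ko] A. Kolmogorov, *Zur Theorie der Markoffschen Ketten*, Math. Ann. 112 (1936).

[OT] É. Olivier, A. Thomas, *Projective convergence of columns for inhomogeneous products of matrices with nonnegative entries*, arXiv:0908.4171.

[Pa] A. Paz, *Introduction to Probabilistic Automata*, Academic Press, 1971.

[Ro] G. Rote, *Probabilistic finite automaton emptiness is undecidable*, arXiv:2405.03035.

[Se] E. Seneta, *Non-negative Matrices and Markov Chains*, Springer, 1981.

[T1] A. Thomas, *Infinite products of nonnegative $2\times2$ matrices by nonnegative vectors*, arXiv:1006.4050.

[T2] A. Thomas, *Normalized image of a vector by an infinite product of nonnegative matrices*, arXiv:1808.09803.

[T3] A. Thomas, *Normalized image of a vector by an infinite product of nonnegative matrices*, arXiv:2205.09044, version of June 2024.
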